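\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title[The Iitaka inequality in a fixed degree]
{The Iitaka inequality in a fixed pluricanonical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
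\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the Iitaka--Viehweg inequality for an algebraic fiber space
already holds for the $m$-th pluricanonical maps, in a range of degrees
$m$ that depends only on the dimension of the fibers and on the variation.
No bound on the dimension of the base or on the volume of the fibers is
needed. Neither of the two parameters can be omitted.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{s0}

Fujino \cite{F1} proved that $\kappa(X)\geq\kappa(Y)+\kappa(F)$ for an
algebraic fiber space $f:X\to Y$ whose sufficiently general fiber $F$ has
maximal Albanese dimension. His theorem concerns pluricanonical systems of
an unspecified large degree. Our aim is to prove the inequality, with
Viehweg's refinement, degree by degree and uniformly in $Y$.

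For a smooth projective variety $X$, let $\Phi_{m,X}$ be the rational map
given by $|mK_X|$, and let $\kappa_m(X)$ be the dimension of its image. We
put $\kappa_m(X)=-\infty$ if $P_m(X)=0$. Here is our main result.

\begin{thm}\label{int}
There are positive integers $m_0(d,v)$ and $p(e)$, with $p(0)=1$, that have
the following property. Let $f:X\to Y$ be an algebraic fiber space whose
sufficiently general fiber $F$ has maximal Albanese dimension or, more
generally, satisfies $\kappa(F)\geq0$. Assume that $\dim F\leq d$ and
$\Var(f)\leq v$. Let $m\geq m_0(d,v)$ be a multiple of
$p(\dim F-\kappa(F))$ such that $P_m(Y)\neq0$. Then
$$
\kappa_m(X)\geq\kappa(F)+\max\{\kappa_m(Y),\Var(f)\},
$$
and $\Phi_{m,Y}\circ f$ factors through $\Phi_{m,X}$.
\end{thm}

Fujino's theorem follows by taking $m$ large and divisible. If $F$ is of
general type, then no divisibility is required. We will also allow a
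reduced boundary on $Y$ (Theorem \ref{main}).

Since the same $m$ occurs on both sides, the theorem can be iterated
without loss. Induction on $n$ gives the following.

\begin{cor}\label{tower}
There is a positive integer $N(d,v)$ with the following property. Let
$X_n\to X_{n-1}\to\cdots\to X_0=\operatorname{Spec}\bC$ be a tower of
algebraic fiber spaces of any length. Assume that each has variation at
most $v$, and that their sufficiently general fibers $F_i$ satisfy
$\dim F_i\leq d$ and $\kappa(F_i)\geq0$. Then
$\kappa_m(X_n)\geq\sum_i\kappa(F_i)$ for every positive multiple $m$ of
$N(d,v)$.
\end{cor}

Let us compare this with earlier work. Kawamata \cite{Ka} proved the
Iitaka--Viehweg inequality for fibers with good minimal models. Varieties
of maximal Albanese dimension have such models \cite{F2}. In 2026, OpenAI
proved Iitaka's conjecture, including logarithmic versions and the version
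with variation \cite{O1,O2}. OpenAI also proved the existence of good
minimal models (see \cite{HJL}) and the effective Iitaka fibration
conjecture \cite{O3} (see also \cite{HLS}).

Together, these results give the inequality of Theorem \ref{int} when $m$
is divisible by an integer that depends on $\dim X$ and is unbounded as
$\dim X$ grows. The point of Theorem \ref{int} is that $\dim Y$ does not
enter. Degrees independent of the dimension were known for some irregular
varieties through generic vanishing (see \cite{JLT}), but we assume nothing
about $Y$ beyond $P_m(Y)\neq0$. We use the recent preprints
\cite{CLSS,HJL,HLS} and Kawamata's theorem, so this paper does not give a
new proof of $C_{n,m}$. Our constants are not explicit.

One would most like to have a degree that depends only on $d$. For the
inequality of Theorem \ref{int} we show that this is impossible, already
for families of curves (Example \ref{exv}). We have not been able to decide
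whether it becomes possible when $\Var(f)$ is deleted from the right hand
side.

It is natural to try to multiply forms on $Y$ by sections of $mK_{X/Y}$.
However, effective birationality fails for relative pluricanonical systems,
even on surfaces \cite{Lu}. We therefore map $X$ onto a variety $Z$ of
dimension $\kappa(F)+\Var(f)$, to which the semistable part of $K_{X/Y}$
descends as a big divisor $L$. Then $K_X$ dominates both $L$ and $K_Z$, and
a bounded combination of these two divisors dominates a birational linear
system. This last step is a variant of the effective birationality theorem
of Cascini, Liu, Spicer and Svaldi for foliations
\cite[Theorem 2.1]{CLSS}. We return to $X$ by weak positivity, vanishing
and regularity, in the manner of Koll\'ar, Viehweg and Popa--Schnell (see
\cite{PS}).

The paper is arranged as follows. Section \ref{s1} states the known
results that we use. Section \ref{s2} deals with relative canonical forms.
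In Section \ref{s3} we construct $Z$ and $L$. The main theorem is proved in
Section \ref{s4}, and the birationality statement needed there is proved in
Section \ref{s5}. Section \ref{s6} contains the examples.

\begin{notation}
The ground field is $\bC$.
\begin{itemize}
\item[(i)] An {\em algebraic fiber space} is a surjective morphism of
smooth projective varieties whose fibers are connected. A fiber is
{\em sufficiently general} if it lies over the complement of a suitable
countable union of proper closed subsets.
\item[(ii)] Given a surjective morphism, a prime divisor is
{\em horizontal} if it dominates the base, and {\em vertical} otherwise.
We write $D^h$ for the horizontal part of $D$.
\item[(iii)] We write $D\preceq D'$ if $D'-D$ is pseudo-effective. Log
discrepancies are denoted by $a(E;V,\Delta)$.
\item[(iv)] A surjective morphism $u:Z\to M$ of normal projective varieties
defines the foliation $\cF=\ker du$. Its canonical divisor is given by
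$\cO_Z(K_\cF)=\det\cF^*$. We put $\epsilon(E)=1$ for horizontal and
$\epsilon(E)=0$ for vertical prime divisors $E$ over $Z$. The pair
$(\cF,\Delta)$ is {\em lc} if $K_\cF+\Delta$ is $\bQ$-Cartier and has
discrepancy at least $-\epsilon(E)$ along every $E$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{s1}

We begin with Viehweg's variation.

\begin{defn}\label{var}
Let $f:X\to Y$ be an algebraic fiber space. Consider the algebraically
closed fields $k_0$ with $\bC\subset k_0\subset\overline{\bC(Y)}$ such that
the geometric generic fiber is birational to a variety defined over $k_0$.
The least transcendence degree of such a field is $\Var(f)$.
\end{defn}

The next theorem is due to OpenAI. We quote it from
\cite[Theorem 1.1]{HJL}.

\begin{thm}\label{gmm}
Let $(U,\Delta)$ be a projective klt pair with a morphism $U\to M$ to a
projective variety. If $K_U+\Delta$ is pseudo-effective over $M$, then
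$(U,\Delta)$ has a good minimal model over $M$.
\end{thm}

So the results of \cite[Theorem 1.1 and Section 7]{Ka} apply whenever
$\kappa(F)\geq0$. For (1) below, see also \cite[Section 2]{Ko}.

\begin{thm}\label{kaw}
Let $f:X\to Y$ be an algebraic fiber space with $\kappa(F)\geq0$.
\begin{itemize}
\item[(1)] The field $k_0$ of least transcendence degree in Definition
\ref{var} is unique.
\item[(2)] We have $\kappa(X,K_{X/Y})\geq\kappa(F)+\Var(f)$.
\end{itemize}
\end{thm}

\begin{say}\label{cbf}
Let $h:U\to Z$ be a contraction of normal projective varieties. Let
$(U,\Delta)$ be klt with $K_U+\Delta\sim_{\bQ,Z}0$. Let $\omega$ be a
rational relative $p$-canonical form that generates $p(K_U+\Delta)$ on the
generic fiber, and write $K_Z=\dv\zeta$. The canonical bundle formula reads
$$
\tfrac1p\dv(\zeta^p\otimes\omega)+\Delta=h^*(K_Z+B_Z+J),
$$
where $B_Z$ is the discriminant. This formula defines $J$ on every
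birational model of $Z$. We call $J$ the {\em moduli part} attached to
$\omega$.
\end{say}

The following combines \cite[Corollary 1.5 (ii), Theorem 1.6]{HLS} with
\cite[Theorem 3.3]{Am}. The bound on the index of the fiber is due to
\cite{O3}.

\begin{thm}\label{index}
There are positive integers $p(e)$, with $p(0)=1$, such that the following
holds. In \ref{cbf}, let $h$ have relative dimension $e$, and let the
coefficients of $\Delta$ be of the form $1-1/n$. Then we can choose
$\omega$ of degree $p=p(e)$ so that, on every sufficiently high smooth
projective model of $Z$,
\begin{itemize}
\item[(J)] $pJ$ is Cartier, and $J$ is $\bQ$-linearly equivalent to the
pull-back of a nef and big $\bQ$-divisor under a surjective morphism onto a
projective variety.
\end{itemize}
\end{thm}

We need two more boundedness results, namely \cite[Theorem 8.1]{BZ} and a
special case of \cite[Theorem 1.1]{Bi}.

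\begin{thm}\label{bound}
Fix $r$, $p$, $\varepsilon>0$ and a DCC set $I\subset[0,1]$. Let $V$ denote
a normal projective variety of dimension at most $r$.
\begin{itemize}
\item[(1)] There is a rational number $\delta\in(0,1)$, depending only on
$r,p,I$, with the following property. If $(V,B)$ is lc with coefficients in
$I$, $pJ$ is nef and Cartier, and $K_V+B+J$ is big, then
$K_V+(1-\delta)(B+J)$ is big.
\item[(2)] There is an integer $l>0$, depending only on $r,\varepsilon$,
with the following property. If $V$ is $\varepsilon$-lc and $N$ is a nef
and big integral divisor with $K_V\preceq N$, then $|lN|$ defines a
birational map.
\end{itemize}
\end{thm}

Finally we collect three facts about foliations.

\begin{thm}\label{fol}
Let $\cF$ be the foliation defined by a contraction $u:Z\to M$ of normal
projective varieties. Let $\Delta$ be a horizontal boundary $\bQ$-divisor,
and let $J$ be a nef $\bQ$-divisor.
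\begin{itemize}
\item[(1)] If $(Z,\Delta)$ is log smooth and $K_Z+\Delta+J$ is big on the
general fiber, then $K_\cF+\Delta+J$ is pseudo-effective.
\item[(2)] If $(\cF,\Delta)$ is lc and $K_\cF+\Delta+J$ is nef over $M$,
then it is nef.
\item[(3)] For every $r$ there is an integer $n_0(r)>0$ with the following
property. Assume that $\dim Z\leq r$, that $Z$ and $\cF$ are lc, and that
$K_\cF$ is pseudo-effective. If $K_Z+nK_\cF$ is pseudo-effective for some
$n>0$, then it is so for $n=n_0(r)$.
\end{itemize}
\end{thm}

For $J=0$, assertion (1) follows from \cite[Theorem 3.4]{CP}, applied on a
resolution of a flattening of $u$. In general we add a small ample divisor
to $J$ and absorb the sum into $\Delta$.

Assertion (2) follows from the cone theorem \cite[Theorem 3.9]{ACSS}. It
says that every $(K_\cF+\Delta)$-negative extremal ray is spanned by a
curve tangent to $\cF$, and $u$ contracts such curves.

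Assertion (3) follows from \cite[Theorem 2.6]{CLSS}. It says that, for lc
algebraically integrable foliations with pseudo-effective $K_\cF$ on lc
varieties of fixed dimension, the numbers
$\inf\{t\geq0\mid 0\preceq tK_\cF+(1-t)K_Z\}$ satisfy the ACC. So those
that are less than $1$ are bounded away from $1$.

\section{Relative canonical forms}\label{s2}

We will compare several fiber spaces, and it is convenient to do so without
choosing models.

\begin{say}\label{lambda}
Let $A\supset A_0$ be finitely generated fields over $\bC$, with relative
transcendence degree $d$. An {\em $m$-canonical form of $A/A_0$} is a
non-zero element of $(\bigwedge^d\Omega_{A/A_0})^{\otimes m}$. By a
{\em valuation} of $A$ we mean $e\ord_E$, where $e\geq0$ is an integer and
$E$ is a prime divisor on a normal model. Its restriction to a subfield
containing $\bC$ is again of this kind.

Let $w=\ord_E$. Let $\Omega_w\subset\Omega_{A/\bC}$ be the $\cO_w$-module
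generated by all $da/a$. Its image in $\Omega_{A/A_0}$ is a lattice, which
induces a lattice in $(\bigwedge^d\Omega_{A/A_0})^{\otimes m}$. For an
$m$-canonical form $\sigma$, we define
$\lambda_w(\sigma)\in\frac1m\mathbb Z$ as $1/m$ times the order of $\sigma$
with respect to this lattice. We put $\lambda_{ew}=e\lambda_w$.
\end{say}

\begin{lem}\label{rules}
The function $\lambda$ has the following properties.
\begin{itemize}
\item[(1)] Let $u:Z\to M$ be a model of $A/A_0$, and let $E$ be a prime
divisor on $Z$. Regard $\sigma$ as a rational section of $mK_\cF$. Then
$\lambda_{\ord_E}(\sigma)=\frac1m\ord_E\sigma+\epsilon(E)$.
\item[(2)] Let $A\supset A_1\supset A_0$. If $\eta$ and $\omega$ are
$m$-canonical forms of $A_1/A_0$ and $A/A_1$, then
$\lambda_w(\eta\otimes\omega)=\lambda_{w|A_1}(\eta)+\lambda_w(\omega)$.
\item[(3)] Let $A'\supset A_0'$ be extensions of $A\supset A_0$ such that
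$\Omega_{A/A_0}\otimes A'\to\Omega_{A'/A_0'}$ is bijective. Let $\sigma'$
be the pull-back of $\sigma$. Then
$\lambda_w(\sigma')\geq\lambda_{w|A}(\sigma)$, with equality if $A'/A$ is
finite.
\end{itemize}
\end{lem}

\begin{proof}
Let $w=\ord_E$. A basis of $\Omega_w$ is $dt/t,dx_2,\dots,dx_n$, where $t$
is any element with $w(t)\neq0$ and the $x_i$ lift a transcendence basis of
the residue field. If $E$ is vertical, we can take $t\in A_0$. If $E$ is
horizontal, we can include a transcendence basis of $A_0$ among the $x_i$.
This proves (1).

The same description shows that $\Omega_{w|A_1}\otimes\cO_w$ is a direct
summand of $\Omega_w$, where $\Omega_{w|A_1}=\Omega_{A_1/\bC}$ if $w|A_1$
is trivial. This gives (2) and the equality in (3). The inequality in (3)
holds because $\Omega_{w|A}\subset\Omega_w$.
\end{proof}

\begin{say}\label{tor}
Let $u:Z\to M$ be an algebraic fiber space, and let $S$ be a reduced
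horizontal divisor. We call $(Z,S)\to M$ {\em toroidal} if $u$ is toroidal
for simple normal crossing divisors $\Sigma$ on $M$ and $S^++D$ on $Z$,
where $D=u^{-1}(\Sigma)_{\rm red}$ and $S^+\geq S$ is horizontal. By
\cite[Theorem 2.1]{AK} and \cite[Theorem 1.1]{ADK}, this can be achieved by
birational modifications of $Z$ and $M$. The toroidal boundary can be taken
to contain the exceptional locus and the inverse image of a given divisor.

In this situation $\Omega_Z(\log(S^++D))/u^*\Omega_M(\log\Sigma)$ is
locally free. Its determinant is $K_\cF+S^+$ by Lemma \ref{rules} (1).
Hence
\begin{equation}\label{KF}
K_\cF\sim K_Z+D-u^*(K_M+\Sigma).
\end{equation}
Logarithmic forms lie in $\Omega_w$ for every $w$ centered where they are
defined. So local sections of $K_\cF+S$ satisfy $\lambda_w\geq0$. In other
words, $(\cF,S)$ is lc.
\end{say}

\section{Moduli parts and Variations}\label{s3}

In this section $f:X\to Y$ is an algebraic fiber space with
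$\kappa(F)\geq0$. We put
$$
r=\kappa(F)+\Var(f),\qquad p=p(\dim F-\kappa(F)).
$$
Let $\bar k=\overline{\bC(Y)}$ and $\Gamma=\operatorname{Gal}(\bar k/\bC(Y))$.
The group $\Gamma$ acts on the field $\bar A=\bC(X)\otimes_{\bC(Y)}\bar k$.
It preserves the field $k_0$ of Theorem \ref{kaw} (1). A {\em $k_0$-form}
of $\bar A$ is a subfield $A$, finitely generated over $k_0$, such that
$\bar A$ is the fraction field of $A\otimes_{k_0}\bar k$.

\begin{lem}\label{descent}
There is a $\Gamma$-stable $k_0$-form $A$ of $\bar A$.
\end{lem}

\begin{proof}
Let $V$ be a terminal minimal model over $k_0$ of one $k_0$-form. Since
$k_0$ is algebraically closed, specialization shows that any two
$k_0$-forms are isomorphic over $k_0$. Thus the set $\mathcal S$ of
$k_0$-forms is $\Bir(V_{\bar k})/\Bir(V)$.

By \cite{Ha}, $\Bir(V)$ is a group scheme locally of finite type. Its
identity component is an abelian variety $\mathcal A$, which does not
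depend on the choice of the minimal model. Every component has a
$k_0$-point. So $\mathcal S$ is a principal homogeneous space under
$\mathcal A(\bar k)/\mathcal A(k_0)$. This group is a $\bQ$-vector space,
because $\mathcal A(\bar k)$ and $\mathcal A(k_0)$ are divisible and have
the same torsion.

The group $\Gamma$ normalizes $\mathcal A(\bar k)$, so it acts on
$\mathcal S$ by affine transformations. The orbits are finite, since a
$k_0$-form is finitely generated over $k_0$. The barycenter of an orbit is
a fixed point.
\end{proof}

\begin{say}\label{constr}
Choose a $\Gamma$-stable finite extension $A'\subset A$ of $A^\Gamma$ with
$A'k_0=A$, and let $G$ be its Galois group. Let $X'\to Y'$ be a
$G$-equivariant algebraic fiber space with function fields $A'$ and
$A'\cap k_0$. Its variation is $\Var(f)=\dim Y'$, by the minimality of
$k_0$.

The quotient $X'/G$ with its branch divisor is a klt pair with coefficients
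$1-1/n$. Let $(U,\Delta)$ be a good minimal model of this pair over
$M=Y'/G$. Let $h:U\to Z$ be the morphism to its canonical model over $M$.
Then $\dim Z=r$, and
$$
\bC(M)=k_0\cap\bC(Y)\subset\bC(Z)\subset\bC(U)=A\cap\bC(X)\subset\bC(X).
$$
Each of these fields is algebraically closed in the next. The generic fiber
of $f$ maps generically finitely onto that of $U\times_MY\to Y$. Hence
$\bC(Z)\cdot\bC(Y)$ has transcendence degree $\kappa(F)$ over $\bC(Y)$.
Moreover, every pluricanonical form $\tau$ of $\bC(U)/\bC(M)$ pulls back to
a pluricanonical form $\tau_X$ of $\bC(X)/\bC(Y)$.

Let $\omega$ and $J$ be given by Theorem \ref{index}. From now on, $Z$
denotes any smooth projective model that is high enough for (J). Let $\cF$
be the foliation defined by $Z\to M$. Let $E$ be a prime divisor on $Z$. We
say that a valuation $w$ of an extension of $\bC(Z)$ {\em lies over} $E$ if
it restricts to $e_w\ord_E$ with $e_w>0$. For such a valuation of $\bC(U)$,
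Lemma \ref{rules} shows that the log discrepancy with respect to
$(U,\Delta)$ is
$$
\lambda_w(\omega)+e_w(1-\coeff_E(B_Z+J)).
$$
The definition of the discriminant therefore gives
$\coeff_EJ=\min_w\lambda_w(\omega)/e_w$.

Fix a $1$-canonical form $\eta$ of $\bC(Z)/\bC(M)$. Put $K_\cF=\dv\eta$ and
$\sigma=\eta^p\otimes\omega$. By Lemma \ref{rules} again,
\begin{equation}\label{min}
\coeff_E(K_\cF+J)+\epsilon(E)=\min_w\lambda_w(\sigma)/e_w,
\end{equation}
where $w$ runs over the valuations of $\bC(U)$ that lie over $E$.
\end{say}

\begin{lem}\label{forms}
There are $j>0$ and finitely many non-zero $a_i\in\bC(Z)$ whose ratios
generate a field of transcendence degree $r$, such that the forms
$\tau_i=a_i\sigma^j$ have the following properties.
\begin{itemize}
\item[(a)] They are regular on the geometric generic fiber of $X'\to Y'$.
\item[(b)] They satisfy $\lambda_w(\tau_i)\geq0$ for every valuation $w$.
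\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal R$ be the graded ring spanned by the pluricanonical forms of
$A/k_0$ that satisfy (a) and (b). We test (b) in any finite extension of
$\bC(U)$ over which the form is defined. The choice does not matter, by
Lemma \ref{rules} (3).

Let $X''\to Y''$ be a weak semistable reduction of $X'\to Y'$
\cite[Theorem 0.3]{AK}, and embed $\bC(Y'')$ in $k_0$. This morphism is
toroidal and flat with reduced fibers. So the sections of $mK_{X''/Y''}$
are relative logarithmic forms, and they belong to $\mathcal R$. By Theorem
\ref{kaw} (2), applied to a resolution of $X''$, the ring $\mathcal R$ has
transcendence degree at least $r+1$ over $\bC$.

The group $\Gamma$ acts on $\mathcal R$ with finite orbits. Thus
$\mathcal R$ is integral over $\mathcal R^\Gamma$, and the two rings have
the same transcendence degree. An element of $\mathcal R^\Gamma$ of degree
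$jp$ is a section of $jp(K_U+\Delta)$ on the generic fiber of $U\to M$.
Restriction to the generic fiber of $h$ shows that it equals $a\sigma^j$
with $a\in\bC(Z)$. It remains to take $j$ sufficiently divisible.
\end{proof}

We use the DCC set
$$
I_p=\Bigl\{1-\frac{i}{pe}\ \Bigm|\ i,e\in\mathbb Z,\ 1\leq i\leq p,\
e\geq1\Bigr\}\subset[0,1).
$$
It appears for the same reason as in the canonical bundle formula of Fujino
and Mori \cite{FM}. Its non-zero elements are at least $1/(2p)$.

\begin{prop}\label{model}
We can choose the models $Z$ and $M$, and a horizontal divisor $B$ on $Z$
with coefficients in $I_p$, so that the following hold.
\begin{itemize}
\item[(1)] The morphism $(Z,\Supp B)\to M$ is toroidal, {\rm(J)} holds, and
$L=K_\cF+B+J$ is big.
\item[(2)] Let $X_1\to X$ be a resolution on which $\pi:X_1\to Z$ is a
morphism. Let $Q$ be a prime divisor on $X_1$, and put $w=\ord_Q$. If
$\codim\pi(Q)\geq2$, then $Q$ is exceptional over $X$. Otherwise
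$$
\lambda_w(\sigma_X)\geq
\begin{cases}
\coeff_Q\pi^*L+1&\text{if $Q$ dominates $Y$,}\\
\coeff_Q\pi^*L&\text{if it does not.}
\end{cases}
$$
\end{itemize}
\end{prop}

\begin{proof}
For a prime divisor $E$ on any of the models $Z$, put
$$
\beta_E=-\tfrac1{jp}\min_i\ord_Ea_i-\coeff_E(K_\cF+J).
$$
Take $w$ attaining the minimum in \eqref{min}. Then
$\min_i\lambda_w(\tau_i)=e_w(\epsilon(E)-\beta_E)$. This number is
non-negative by Lemma \ref{forms} (b). If $E$ is horizontal, it is positive
by Lemma \ref{forms} (a) and Lemma \ref{rules}. So $\beta_E\leq0$ for
vertical $E$, and $\beta_E<1$ for horizontal $E$.

Let $b_E$ be the least element of $I_p$ that is at least $\beta_E$. Put
$B=\sum b_EE$. This is a horizontal divisor on each model. The $a_i$ are
sections of $\lfloor jpL\rfloor$, so $L$ is big.

Only finitely many prime divisors of $X$ have image of codimension at least
two in a given model of $Z$. We extract the divisors over which they lie,
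and then apply \ref{tor}. This gives (1) and the first assertion of (2).

Suppose that $\pi(Q)=Z$. Then
$\lambda_w(\sigma_X)=\lambda_w(\tau_{i,X})\geq0$ by Lemma \ref{rules} (3).
If $Q$ dominates $Y$, this number is at least $1$, because $\tau_{i,X}$ is
regular on the generic fiber over $Y$.

Suppose next that $\pi(Q)$ is a divisor $E$. By \eqref{min} and Lemma
\ref{rules} (3),
$$
c:=\lambda_w(\sigma_X)-e_w\bigl(\coeff_E(K_\cF+J)+\epsilon(E)\bigr)
\in\tfrac1p\mathbb Z_{\geq0}.
$$
Since $b_E\leq\epsilon(E)$, we get $\lambda_w(\sigma_X)\geq\coeff_Q\pi^*L$.
If $Q$ dominates $Y$, then $E$ is horizontal. The inequalities
$\lambda_w(\tau_{i,X})\geq1$ then give
$$
\gamma:=\frac{\lambda_w(\sigma_X)-1}{e_w}-\coeff_E(K_\cF+J)\geq\beta_E.
$$
Now $\gamma=1-(1-c)/e_w$, so either $\gamma\geq1$ or $\gamma\in I_p$. In
both cases $\gamma\geq b_E$, which is the required inequality.
\end{proof}

\section{Main Theorem}\label{s4}

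Let $D_X$ be a reduced simple normal crossing divisor on $X$. We write
$\cK_m(X,D_X)\subset\bC(X)$ for the field generated by the ratios of
non-zero sections of $m(K_X+D_X)$. If such sections exist, we denote its
transcendence degree by $\kappa_m(X,D_X)$. Theorem \ref{int} is the case
$D_X=0$, $D_Y=0$ of the following.

\begin{thm}\label{main}
There are integers $m_0(d,v)$ with the following property. Let $f:X\to Y$
be an algebraic fiber space with $\dim F\leq d$, $\kappa(F)\geq0$ and
$\Var(f)\leq v$. Let $D_X$ and $D_Y$ be reduced simple normal crossing
divisors with $f^{-1}(D_Y)\subset D_X$ as sets. Let $m\geq m_0(d,v)$ be a
multiple of $p(\dim F-\kappa(F))$ such that $|m(K_Y+D_Y)|\neq\emptyset$.
Then $|m(K_X+D_X)|\neq\emptyset$, $\cK_m(Y,D_Y)\subset\cK_m(X,D_X)$, and
$$
\kappa_m(X,D_X)\geq\kappa(F)+\max\{\kappa_m(Y,D_Y),\Var(f)\}.
$$
\end{thm}

\begin{proof}[Proof of the theorem]
Take $\pi:X_1\to Z$ and $L$ as in Proposition \ref{model}. Let $D_1$ be the
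sum of the strict transform of $D_X$ and the reduced exceptional divisor.
We may assume that it has simple normal crossings. Call an effective
integral divisor on $X_1$ {\em negligible} if it is exceptional over $X$
and vertical over $Z$. For such a divisor $Q$, the sections of
$m(K_{X_1}+D_1)+Q$ are those of $m(K_X+D_X)$.

By Proposition \ref{bir} below, there are positive integers $a,b$, bounded
in terms of $d$ and $v$, and a divisor $H$ on $Z$ such that $|H|$ defines a
birational map and
$$
H\preceq aK_Z+bL.
$$
We choose $m_0(d,v)$ so that $m_0(d,v)\geq(r+1)(a+b)+2$ in all cases, where
$r=\dim Z\leq d+v$.

\begin{lem}[Lifting Lemma]\label{lift}
Let $\xi$ be a non-zero rational $m$-canonical form on $X_1$. Assume that
$$
T:=\tfrac1m\dv\xi+D_1+Q-\pi^*L\geq0
$$
for some negligible $Q$. Then $\xi$ is a $\bC(Z)$-linear combination of
global sections of $m(K_X+D_X)$, and $\bC(Z)\subset\cK_m(X,D_X)$.
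\end{lem}

\begin{proof}[Proof of the lemma]
This is clear if $r=0$, so let $r>0$. We may blow up $Z$ and $X_1$, pull
back $L$ and $Q$, and replace $H$ by its moving part. This preserves
$T\geq0$ and $H\preceq aK_Z+bL$. It also preserves the fact that divisors
with image of codimension at least two in $Z$ are negligible. So we assume
that $|H|$ is free.

Put $a'=(r+1)a$ and $b'=m-1-a'>(r+1)b$. Since $L$ is big, we can write
$$
a'K_Z+b'L-(r+1)H\sim_\bQ2A+E_0,
$$
where $A$ is an ample and $E_0$ an effective $\bQ$-divisor.

The sheaf $\pi_*\cO(m(K_{X_1/Z}+D_1))$ is weakly positive, by the
logarithmic version of Viehweg's theorem \cite[Theorem 1.1]{F4}. Its
generic stalk contains $\xi$, once we trivialize $K_Z$ at the generic
point. Hence there are a sufficiently divisible $l>0$ and a negligible $Q'$
such that the global sections of
$$
lm\bigl(K_{X_1/Z}+D_1+Q'+\tfrac1{a'}\pi^*A\bigr)
$$
span over $\bC(Z)$ a space that contains $\xi^l$. The divisor $Q'$ accounts
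for the reflexive hull in the definition of weak positivity.

Let $\Lambda$ be a general member of this linear system, and put
$$
\Xi=b'T+\pi^*E_0+\tfrac{a'}{lm}\Lambda,\qquad Q''=b'Q+a'Q'.
$$
After blowing up $X_1$ again, the moving part of the system is free and
$D_1+\Xi$ has simple normal crossing support. By construction,
$$
m(K_{X_1}+D_1)+Q''\sim_\bQ K_{X_1}+D_1+\Xi+\pi^*(A+(r+1)H).
$$
Let $\Xi_0$ be the least effective integral divisor such that
$D_1+\Xi-\Xi_0$ has coefficients at most $1$. These coefficients then lie
in $[0,1]$.

The moving part of $\Lambda$ has coefficient less than $1$ in $D_1+\Xi$, so
it does not contribute to $\Xi_0$. Over the generic point of $Z$, the fixed
part of $\Lambda$ is at most the divisor $lmT$ of $\xi^l$. Since $mT^h$ is
integral, we obtain
$$
\Xi_0^h\leq\lceil(m-1)T^h\rceil\leq mT^h.
$$
Thus $\xi$ lies in the generic stalk of
$$
\mathcal E=\pi_*\cO\bigl(m(K_{X_1}+D_1)+Q''-\Xi_0\bigr).
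$$

Koll\'ar's vanishing theorem, in the form \cite[Theorem 6.3]{F3}, gives
$H^i(Z,\mathcal E(-nH))=0$ for all $i>0$ and all integers $n\leq r+1$. Let
$\varphi$ be the morphism defined by $|H|$. Taking $n\ll0$, we see that
$R^i\varphi_*\mathcal E=0$ for $i>0$. It follows that
$\varphi_*(\mathcal E(-H))$ is $0$-regular, and hence globally generated.

As $\varphi$ is birational onto its image, $\mathcal E(-H)$ is generically
generated by global sections. So is $\mathcal E$, which proves the first
assertion. Multiplying a non-zero section of $\mathcal E(-H)$ by the
sections of $H$ proves the second.
\end{proof}

We continue the proof of the theorem. Let $s$ be a non-zero section of
$m(K_Y+D_Y)$, and put $\xi_s=s\otimes\sigma_X^{m/p}$. Let $Q$ be a prime
divisor on $X_1$ with $\codim\pi(Q)\leq1$, and put $w=\ord_Q$. By Lemma
\ref{rules},
$$
\coeff_Q\bigl(\tfrac1m\dv\xi_s+D_1\bigr)
=\lambda_w(\sigma_X)+\lambda_{w|\bC(Y)}(s)+\coeff_QD_1-1.
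$$
We always have $\lambda_{w|\bC(Y)}(s)\geq0$. If $Q$ does not dominate $Y$
and is not contained in $D_1$, then its image is not contained in $D_Y$,
and so $\lambda_{w|\bC(Y)}(s)\geq1$. In every case, Proposition \ref{model}
(2) shows that the displayed coefficient is at least $\coeff_Q\pi^*L$. The
remaining prime divisors are negligible. So Lemma \ref{lift} applies to
$\xi_s$.

Therefore $|m(K_X+D_X)|\neq\emptyset$, and $\cK_m(X,D_X)$ contains $\bC(Z)$
and all the ratios $\xi_s/\xi_{s'}=s/s'$. That is,
$$
\cK_m(X,D_X)\supset\bC(Z)\cdot\cK_m(Y,D_Y).
$$
The field $\bC(Z)$ has transcendence degree $\kappa(F)+\Var(f)$. By
\ref{constr}, it contains $\kappa(F)$ elements that are algebraically
independent over $\bC(Y)$. These two facts give the inequality.
\end{proof}

\section{Some remarks on adjoint divisors}\label{s5}

It remains to prove the next proposition. It is a variant of
\cite[Theorem 2.1]{CLSS}, and more general versions of that theorem are
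treated in the same paper. We deduce what we need from Theorem \ref{fol}
(3), which involves neither a boundary nor a nef part. The idea of treating
a multiple of $K_\cF$ as the nef part of a pair comes from \cite{CHL}.

\begin{prop}\label{bir}
For all $r$ and $p$ there are positive integers $a,b$ with the following
property. Let $u:(Z,S)\to M$ be toroidal with $\dim Z\leq r$. Let $B$ have
support $S$ and coefficients in $I_p$, and let $J$ satisfy {\rm(J)}. Assume
that $L=K_\cF+B+J$ is big. Then there is an integral divisor
$H\preceq aK_Z+bL$ such that $|H|$ defines a birational map.
\end{prop}

\begin{proof}
In this proof, a {\em constant} is a positive integer that depends only on
$r$ and $p$. Put $J_0=pJ$.

\smallskip
{\em Step 1. There is a constant $c$ with $S+J_0\preceq cL$.}

If $u$ is birational, then $S=0$ and $L\sim_\bQ J$, so this is clear.
Otherwise we apply Theorem \ref{bound} (1) to a general fiber. By Theorem
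\ref{fol} (1), $K_\cF+(1-\delta)(B+J)$ is pseudo-effective. Thus
$\delta(B+J)\preceq L$. Since $S\leq2pB$, the claim follows.

\smallskip
{\em Step 2. There is a constant $n$ such that $K_Z+nL+kJ_0$ is big for
$k\gg0$.}

Choose any integer $n_1>0$ such that $K_Z+n_1L$ is big. By (J), there is a
free divisor $A$ such that $A-n_1J$ is semiample and $A\preceq kJ_0$ for
$k\gg0$. Let $\widetilde Z\to Z$ be the double cover branched along a
general member of $|2A|$. If $J\sim_\bQ0$, we take $A=0$ and
$\widetilde Z=Z$ instead.

Let $(Z_2,S_2)\to M_2$ be a toroidal model of the Stein factorization of
$\widetilde Z\to M$. Here $S_2$ is the sum of the horizontal prime divisors
that map into $S$ or are exceptional over $\widetilde Z$. Let $\cF_2$ be
its foliation, and let $g:Z_2\to Z$ be the induced morphism. As
$\widetilde Z$ is smooth and $(\cF,S)$ is lc, we have
$$
g^*(K_Z+A)\preceq K_{Z_2}+S_2,\qquad g^*(K_\cF+S)\preceq K_{\cF_2}+S_2.
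$$
So $(K_{Z_2}+S_2)+n_1(K_{\cF_2}+S_2)$ is big. On a general fiber over
$M_2$, the divisor $K_{Z_2}+S_2$ dominates $g^*(K_Z+S+A)$, and hence is
big. Thus $K_{\cF_2}+S_2$ is pseudo-effective by Theorem \ref{fol} (1).

We now turn the boundary into singularities. Let $t$ be the section of
$\cO(S_2)$ that defines $S_2$. Let $\rho:W\to Z_2$ be the Weierstrass model
$$
y^2z=x^3+t^6z^3,
$$
where $x,y,z$ take values in $\cO(2S_2),\cO(3S_2),\cO$. The morphism $\rho$
is flat, and it is smooth outside a subset of codimension two in $W$. So
the hypersurface $W$ is normal. If $\mathcal G$ is the foliation defined by
$W\to M_2$, then
$$
K_W\sim\rho^*(K_{Z_2}+S_2),\qquad
K_{\mathcal G}\sim\rho^*(K_{\cF_2}+S_2).
$$
Let $C$ be the elliptic curve $y_0^2=x_0^3+1$. The substitution
$x=t^2x_0$, $y=t^3y_0$, $z=1$ identifies $W$ birationally with
$Z_2\times C$, and $dx/y=t^{-1}dx_0/y_0$. Thus $W$ and $\mathcal G$ are
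crepant birational to $Z_2\times C$ and to its foliation over $M_2$, both
taken with the boundary $S_2\times C$. In particular, $W$ and $\mathcal G$
are lc.

By Theorem \ref{fol} (3), $(K_{Z_2}+S_2)+n_0(K_{\cF_2}+S_2)$ is
pseudo-effective for $n_0=n_0(r+1)$. On $\widetilde Z$, the canonical
divisor of the foliation is the pull-back of $K_\cF$ plus the horizontal
part of the ramification divisor, by Lemma \ref{rules}. Pushing forward to
$Z$, we therefore obtain
$$
0\preceq K_Z+n_0K_\cF+(n_0+1)(S+A).
$$
Since $K_\cF\preceq L$ and $S\preceq cL$, we can take $n=(n_0+1)(c+1)$.

\smallskip
{\em Step 3. We replace $L$ by a nef divisor and a boundary.}

We will use the following remark twice. Let $(V,\Delta)$ be a
$\bQ$-factorial klt pair of dimension at most $r$, and let $J_0$ be nef and
Cartier. By the bound on the length of extremal rays, every
$(K_V+\Delta+(2r+1)J_0)$-negative extremal ray is $J_0$-trivial. So an MMP
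for this divisor is a $(K_V+\Delta)$-MMP, in which $J_0$ descends at each
step and stays nef and Cartier. The MMP with scaling terminates if $\Delta$
is big, or if the divisor itself is big (\cite{BCHM},
\cite[Lemma 4.4]{BZ}). We write $J_0$ for its transform on every model.

Put $L_1=K_\cF+B+(2r+1)J_0$. In the notation of \eqref{KF}, $L_1$ is
numerically equivalent over $M$ to
$$
K_Z+B+(D-\varepsilon u^*\Sigma)+(2r+1)J_0.
$$
The pair $(Z,B+D-\varepsilon u^*\Sigma)$ is klt for small $\varepsilon>0$.
So an $L_1$-MMP over $M$ ends with a $\bQ$-factorial model $Z_c$, on which
the transform $P$ of $L_1$ is nef over $M$. The steps are
$(K_\cF+B)$-negative, so the foliated pair remains lc. By Theorem \ref{fol}
(2), $P$ is nef. It is also big.

Let $\nu:Z'\to Z$ and $\mu:Z'\to Z_c$ be a common resolution. We choose it
so that the union of $\nu^{-1}(S)$ and the exceptional divisors has simple
normal crossings. Write
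$$
\nu^*L_1=\mu^*P+\sum N_EE,
$$
where $E$ runs over the $\mu$-exceptional prime divisors and $N_E\geq0$.
Let $B_c$ and $D_c$ be the transforms of $B$ and $D$, and put
$a_E=a(E;Z_c,0)$. By \eqref{KF},
$$
N_E=a(E;Z_c,B_c+D_c)-a(E;Z,B+D)\leq a_E.
$$
By Step 2, the divisor
$$
K_{Z'}+n\nu^*L_1+kJ_0=\mu^*(K_{Z_c}+nP+kJ_0)+\sum(a_E-1+nN_E)E
$$
is big for $k\gg0$.

Put $\theta_E=\min\{nN_E,n/(n+1)\}$ and $\Theta=\sum\theta_EE$. If
$\theta_E<nN_E$, then $a_E\geq N_E>1/(n+1)$, and so $a_E-1+\theta_E>0$.
Thus, when we replace $nN_E$ by $\theta_E$ in the last sum, we lower only
coefficients that remain positive. Since the $E$ are $\mu$-exceptional,
this does not change the sections of sufficiently divisible multiples.
Hence
\begin{equation}\label{big}
K_{Z'}+\Theta+n\mu^*P+kJ_0\ \text{ is big for }k\gg0.
\end{equation}

\smallskip
{\em Step 4. We apply Birkar's theorem.}

Put $q=2(n+1)$ and $R=\frac1q\lceil q(\Theta+n\mu^*P)\rceil$. The divisor
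$R-n\mu^*P$ is effective, has simple normal crossing support, and has
coefficients less than $1-1/q$. Since $\mu^*P$ is nef and big, there is a
big boundary $\Delta'\sim_\bQ R$ such that $(Z',\Delta')$ is
$\frac1q$-lc.

Run an MMP with scaling for $K_{Z'}+R+(2r+1)J_0$. It cannot end with a Mori
fiber space, because $J_0$ would be trivial on the fibers, contrary to
\eqref{big}. So it ends with a $\bQ$-factorial $\frac1q$-lc variety $V$ on
which this divisor becomes nef. Consider the integral divisor
$$
N'=q(K_{Z'}+R+(2r+2)J_0).
$$
Its transform $N$ on $V$ is nef, and it is big by \eqref{big}. We also have
$K_V\preceq\frac1qN\preceq N$. By Theorem \ref{bound} (2), there is a
constant $l$ such that $|lN|$ defines a birational map. The MMP is
$N'$-negative, so the same holds for $|lN'|$. It therefore holds for $|H|$,
where $H=l\nu_*N'$.

Finally, $\Theta+n\mu^*P\leq n\nu^*L_1$, and $L_1$ is integral outside $S$.
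So $\nu_*R\leq nL_1+S$, and
$$
H\preceq lq\bigl(K_Z+nL_1+S+(2r+2)J_0\bigr).
$$
By Step 1, each of $L_1$, $S$ and $J_0$ is dominated by a constant multiple
of $L$. This proves the proposition with $a=lq$.
\end{proof}

\section{Some remarks on the degree}\label{s6}

We show that the degree in Theorem \ref{int} must depend on both $d$ and
$v$. In both examples the fibers have maximal Albanese dimension, and
$P_m(Y)=1$ for every $m>0$. The first example is classical.

\begin{ex}\label{exd}
Let $\ell$ be an odd prime, and let $F$ be the Jacobian of $y^2=x^\ell-1$.
The group $\mu_\ell$ acts on $H^0(F,K_F)$ by the faithful character
$\zeta\mapsto\zeta^{(\ell^2-1)/8}$. Let it act freely by translations on an
elliptic curve $C$. Then $X=(C\times F)/\mu_\ell\to Y=C/\mu_\ell$ has
variation zero, and $P_m(X)\neq0$ only if $\ell$ divides $m$.
\end{ex}

\begin{ex}\label{exv}
For every odd $n\geq5$, we construct an algebraic fiber space $f:X\to Y$
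whose general fibers are curves of genus $n-3$, such that
$$
\Var(f)\geq n-5,\qquad P_m(X)\leq2\operatorname{part}(2m)
\quad\text{for }2m<n.
$$
Here $\operatorname{part}$ is the partition function. So for any fixed $m$
and all large $n$ we have $\kappa_m(X)<\Var(f)$.

\smallskip
{\em The base.}
Let $V\subset(\bP^1)^n$ be the set of tuples $(x_1,\dots,x_n)$ in which no
point occurs more than $n/2$ times. Its complement has codimension at least
two. Since $n$ is odd, $\mathrm{PGL}_2$ acts freely on $V$ with smooth
projective quotient $Q$. Put $\mathcal P=(V\times\bP^1)/\mathrm{PGL}_2$.
For $na+b$ even, $\cO(a,\dots,a,b)$ descends to a line bundle $\cO(a;b)$ on
$\mathcal P$, whose sections are the $\mathrm{SL}_2$-invariant polynomials
of that multidegree. We have $K_{\mathcal P/Q}=\cO(0;-2)$.

The bundle $-K_Q$ comes from $\cO(2,\dots,2)$. It is generated by the
sections $\prod_i(x_i-x_{\gamma(i)})$, where $\gamma$ runs over the
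permutations. Let $G$ be the alternating group on $n$ letters. It acts on
everything, and it has no non-trivial characters.

Add a trivial representation to $H^0(Q,-K_Q)$ to get a representation of
dimension $N+1$, where $N$ is a positive multiple of $|G|$. The incidence
divisor $I\subset Q\times\bP^N$, on which the first summand vanishes at the
given point of $Q$, is a $\bP^{N-1}$-bundle over $Q$. By adjunction, $-K_I$
is the pull-back of $\cO_{\bP^N}(N)$. Norms of linear forms show that the
$G$-invariant forms of degree $N$ have no common zero.

A general invariant form therefore cuts out a smooth $G$-variety
$Y_0\subset I$ with trivial canonical bundle, and $Y_0\to Q$ is an
algebraic fiber space. Let $Y$ be a resolution of $Y_0/G$. The volume form
of $Y_0$ is invariant, so it descends to a holomorphic form on $Y$. Hence
$P_m(Y)=1$ for all $m>0$.

\smallskip
{\em The fibers.}
Put $g=\prod_i(x-x_i)$. Its Hessian $h=ngg''-(n-1)(g')^2$ is a
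$G$-invariant section of $\cO(1;n-2)^{\otimes2}$. With $u_i=1/(x-x_i)$, we
have
$$
h/g^2=\Bigl(\sum u_i\Bigr)^2-n\sum u_i^2.
$$
This quadratic form is irreducible, and no $x-x_i$ divides $h$. So $h$ is
irreducible, and it has $2n-4$ distinct roots for general $x_i$.

Let $X_0$ be the double cover $y^2=h$ of $\mathcal P\times_QY_0$. Let
$f:X\to Y$ be a smooth model of $X_0/G\to Y_0/G$. As $G$ acts faithfully on
$Q$, the general fibers of $f$ are the hyperelliptic curves $y^2=h(x)$ of
genus $n-3$.

A polynomial $g$ of degree $n$ with $g(0)\neq0$ is determined by $h$,
$g(0)$ and $g'(0)$, since it solves a differential equation of order two.
So the Hessians of all polynomials of degree $n$ form a family of dimension
at least $n-1$. The curve determines $h$ up to $\mathrm{GL}_2$. Hence
$\Var(f)\geq n-5$.

\smallskip
{\em The plurigenera.}
The dualizing sheaf of $X_0$ is the pull-back of $\cO(1;n-4)$. So
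$H^0(X,mK_X)$ embeds in the $G$-invariant part of
$$
H^0\bigl(\mathcal P,\cO(m;m(n-4))\bigr)\oplus
H^0\bigl(\mathcal P,\cO(m-1;m(n-4)-n+2)\bigr).
$$
A section of $\cO(a;b)$ is determined by its value at $x=\infty$. This
value is a homogeneous polynomial of degree $(na-b)/2$ in
$x_1,\dots,x_n$. For our two summands the degrees are $2m$ and $2m-1$. A
$G$-invariant polynomial of degree less than $\binom n2$ is symmetric.
Therefore
$$
P_m(X)\leq\operatorname{part}(2m)+\operatorname{part}(2m-1)
\quad\text{for }2m<n.
$$
\end{ex}

\begin{rem}
Example \ref{exv} says nothing against the weaker inequality
$\kappa_m(X)\geq\kappa_m(Y)+\kappa(F)$. We do not know whether this holds
for all multiples $m$ of an integer that depends only on $\dim F$, even
when $F$ is a curve.
\end{rem}

\end{document}
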